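\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\bbz}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{A Direct Proof of Baeth's Krull-Schmidt Theorem for One-dimensional Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(R,\m,k)$ be a reduced one-dimensional Noetherian local ring
containing a field of characteristic different from $2$. All modules
in this paper are finitely generated, so the maximal Cohen-Macaulay
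(MCM) modules are the torsion-free ones. Their isomorphism classes,
including that of $0$, form a monoid $\C(R)$ under direct sum. Suppose
that $R$ has finite Cohen-Macaulay type (FCMT), meaning that only
finitely many of these classes are indecomposable. For $k$ perfect of
characteristic other than $2$, $3$ and $5$, Baeth \cite{B07} determined
when decompositions into indecomposables are unique, and when at least
their lengths are unique. We give a short proof of his theorem
(Theorem \ref{main}). It does not need $k$ to be perfect, and it allows
characteristics $3$ and $5$.

Baeth's proof lists the possible completions $\hat R$ and all of their
indecomposable MCM modules, using the Auslander-Reiten quivers in
\cite{Y90}, matrix factorizations and Galois descent. It then computes
ranks, class groups and block monoids. Baeth and Luckas
\cite{BL09,BL11} later described $\C(R)$ with no restriction on the
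characteristic, a generality that we do not reach. Their work, like the
account in \cite{BG14}, rests on the complete list of ranks of
indecomposables, which builds on \cite{B07} and on the matrix
reductions of Green and Reiner \cite{GR78} and \c{C}imen \cite{C98}.

The essential information in that list is one inequality: \emph{the
ranks of an indecomposable MCM $\hat R$-module at two minimal primes
differ by at most one.} The contribution of this paper is a direct
proof of the inequality, with no list of modules. We remove one smooth
branch of $\hat R$, which turns a module into a pair of modules over a
ring of multiplicity at most two. We then write down an endomorphism
of the pair that has small rank and is not in the radical. If the
module is indecomposable, this endomorphism must be invertible. Apart
from textbook algebra, the only result we quote is the necessity of the
Drozd-Ro\u{\i}ter conditions, two numerical conditions on the ring.

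\section{Complete Rings of FCMT with Several Branches}

Write $(S,\n,k)$ for the completion of $R$, and fix a coefficient field
$k\subseteq S$. A bar over a reduced ring denotes its normalization,
and $\dim$ means dimension over $k$. The following result is due to
Drozd and Ro\u{\i}ter \cite{DR67} and, in this generality, to Wiegand
\cite{W89,W94}; see also \cite[Ch.~4]{LW12}.

\begin{thm}\label{DR}
If $R$ has FCMT, then $S$ is reduced, its multiplicity
$e=\dim\bar S/\n\bar S$ is at most $3$, and the $S$-module
$(\n\bar S+S)/S$ is cyclic.
\end{thm}

Until the end of Section \ref{sec:ranks} we assume that $S$ has these
properties and has at least two minimal primes. As in \cite{B07}, we
say that $S$ has type $(A_{2n+1})$, $n\ge0$, if
$S\cong k[[x,y]]/(x^2-y^{2n+2})$. Such a ring has $e=2$.

\begin{prop}\label{rings}
There is a minimal prime $P$ of $S$ such that $V=S/P$ is a discrete
valuation ring (DVR) and one of the following holds. Here $B$ is the
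quotient of $S$ by the intersection of the other minimal primes, and
$I=PB$.
\begin{enumerate}
\item[(A)] $e=2$, $B$ is a DVR, and $S$ has type $(A_{2n+1})$ for some $n$.
\item[(D)] $e=3$, and $B$ is free of rank two over $k[[y]]$ for some
$y\in I$.
\item[(E)] $e=3$, $\bar B=k[[s]]$, $B=k+s^2\bar B$, and $I$ contains a
power series of order $3$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\bar S=\prod W_i$, where the DVR $W_i$ is the normalization of
$S/P_i$ and the $P_i$ are the minimal primes. The positive integers
$e_i=\dim W_i/\n W_i$ have sum $e$. So there are two or three of them,
and at least one equals $1$. The elements of $\n$ that fail to generate
$\n W_i$ form a proper $k$-subspace. Since $|k|\ge3$, three proper
subspaces cannot cover $\n$, and we may choose $t\in\n$ with
$t\bar S=\n\bar S$. If $e_i=1$, then $k[[t]]$ maps onto $W_i$, and so
$S/P_i=W_i$.

Suppose $e=2$. Then both rings $S/P_i$ are DVRs. Also $S$, like
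$\bar S$, is free of rank two over $k[[t]]$. Completing the square
gives $S=k[[t]][x]/(x^2-c)$ with $c\in k[[t]]$. As $S$ is reduced,
local and not a domain, $c$ is the square of a nonzero nonunit.
Rescaling $x$ by a unit gives (A).

Suppose $e=3$. Since $\n\bar S/\n\cong(\n\bar S+S)/S$ is cyclic, the
image of $\n$ in the three-dimensional space
$\n\bar S/\n^2\bar S=t\bar S/t^2\bar S$ has dimension at least two.
Hence there is $z\in\n$ such that the class $\xi$ of $z/t$ in
$\bar S/t\bar S$ is not in $k$. If there are three minimal primes, then
$\bar S/t\bar S=k^3$, and one coordinate of $\xi$ differs from both of
the others; let $P$ be the corresponding prime. If there are two, let
$P$ be the one with $e_i=1$.

Subtracting an element of $tk[[t]]$ from $z$, we arrange that $z\in P$.
This changes $\xi$ by a scalar. Now $\xi=(0,\eta)$, where $\eta$ is a
nonzero element of the two-dimensional algebra $\bar B/t\bar B$. If
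$\eta$ is a unit, as it is when there are three minimal primes, let $y$
be the image of $z$ in $B$. Then $y\bar B=t\bar B$, so $\bar B$ and $B$
are free of rank two over $k[[y]]$, and (D) holds. If $\eta$ is not a
unit, then $\bar B$ is a DVR and $\bar B/t\bar B$ is not a field. Thus
$\bar B=k[[s]]$, and the images of $t$ and $z$ have orders $2$ and $3$.
The complete ring $B$ contains elements of every order at least $2$,
so it contains $s^2\bar B$. Since $\n\bar B=s^2\bar B$, we get (E).
\end{proof}

\section{Endomorphisms of Indecomposable MCM Modules}

Fix $P$, $V$, $B$ and $I$ as in Proposition \ref{rings}. For a minimal
prime $Q$ of $S$, let $r_Q(M)$ be the dimension of $M_Q$ over the field
$S_Q$, that is, the \emph{rank} of $M$ at $Q$. Recall that over the
complete ring $S$ an indecomposable module has a local endomorphism
ring, and so the Krull-Schmidt theorem holds.

The total quotient ring $K$ of $S$ is the product of those of $V$ and
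$B$. For a MCM $S$-module $M$, let $N$ and $L$ be the projections of
$M$ to the two corresponding summands of $K\otimes_SM$. Thus
$M\subseteq N\oplus L$, where $N$ is a free $V$-module of rank $r_P(M)$
and $L$ is a torsion-free $B$-module with the same ranks as $M$ at the
other minimal primes. Put
$$L'=M\cap L\qquad\text{and}\qquad
\mcE=\{g\in\End_B(L)\mid g(L')\subseteq L'\}.$$
The next lemma is a form of the usual description of modules over a
pullback (compare \cite{GR78,W89}).

\begin{lem}\label{pair}
Let $M$ be an indecomposable MCM $S$-module not isomorphic to $V$.
\begin{enumerate}
\item We have $L\ne0$, $IL\subseteq L'$ and $r_P(M)=\dim L/(L'+\n L)$.
\item The ring $\mcE$ is local. In particular, each element of $\mcE$
either is invertible or has a power that maps $L$ into $\n L$.
\end{enumerate}
\end{lem}

\begin{proof}
If $(v,l)\in M$ and $a\in P$, then $(0,al)=a(v,l)\in M$. So
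$IL\subseteq L'$, and $L/L'$ is a $V$-module. Sending $v$ to $l+L'$
whenever $(v,l)\in M$ defines a surjection $\theta:N\to L/L'$ with
kernel $M\cap N$, and
$$M=\{(v,l)\in N\oplus L\mid\theta(v)=l+L'\}.$$
If $M\cap N\not\subseteq\n N$, then $M$ contains a basis vector of $N$,
and the corresponding coordinate function splits off a copy of $V$ from
$M$. This is excluded, so $\theta$ induces an isomorphism
$N/\n N\cong L/(L'+\n L)$. In particular $L=0$ would force $M=0$. This
proves (1).

Every endomorphism of $M$ induces an element of $\mcE$. Conversely, if
$g\in\mcE$, then the induced endomorphism of $L/L'$ lifts through
$\theta$ to an endomorphism $g_N$ of the free $V$-module $N$, and
$(g_N,g)$ preserves $M$. So $\mcE$ is a nonzero quotient of the local
ring $\End_S(M)$. Finally, $\mcE/\n\mcE$ is Artinian, so a power of the
radical of $\mcE$ lies in $\n\mcE$.
\end{proof}

\section{Rank Differences of Indecomposables}\label{sec:ranks}

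In the next two lemmas $M$ is as in Lemma \ref{pair}, and we write
$r_Q$ for $r_Q(M)$. The endomorphism $\pi$ in the first proof comes
from the familiar averaging operator for a Frobenius algebra (compare
\cite{H55}), applied to a linear map of rank one.

\begin{lem}\label{caseD}
In case (D), either all ranks of $M$ are at most $1$, or $r_P=2$ and
all other ranks equal $1$.
\end{lem}

\begin{proof}
Put $T=k[[y]]$ and $F=k((y))$. Completing the square, write
$B=T\oplus Tx$ with $x^2\in T$; here $x^2\neq 0$ because $B$ is
reduced. Since $yL\subseteq L'\subseteq L$, the free $T$-modules
$$\Lambda_{2n}=y^nL,\qquad\Lambda_{2n+1}=y^nL'\qquad(n\in\bbz)$$
form a descending chain in $FL=F\otimes_TL$, with
$\Lambda_{n+2}=y\Lambda_n$. Let $d\ge0$ be the largest integer such
that $x\Lambda_n\subseteq\Lambda_{n+d}$ for all $n$. There is a largest
one because $xL\ne0$. By maximality, there are $i$ and $w\in\Lambda_i$
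with $xw\in\Lambda_j\setminus\Lambda_{j+1}$, where $j=i+d$.

Choose a functional on the $k$-vector space $\Lambda_j/\Lambda_{j+1}$
that is nonzero on $xw$. Lift it to a $T$-linear map
$\phi:\Lambda_j\to T$, and extend $\phi$ to $FL$. Then $\phi(xw)$ is a
unit of $T$ and $\phi(\Lambda_{j+1})\subseteq yT$. It follows that
\begin{equation}\label{degree}
\phi(\Lambda_n)\,\Lambda_l\subseteq\Lambda_{n+l-j}
\qquad\text{for all }n,l\in\bbz.
\end{equation}
Indeed, this is clear for $n=j$ and $n=j+1$, and we may multiply by
powers of $y$. Define
$$\pi:FL\to FL,\qquad\pi(v)=\phi(xv)\,w+\phi(v)\,xw.$$
This map commutes with $x$, since $x^2\in T$. By (\ref{degree}), both
terms of $\pi(v)$ lie in $\Lambda_n$ when $v\in\Lambda_n$. Hence
$\pi\in\mcE$.

The trace of $\pi$ over $T$ is the unit $2\phi(xw)$, so $\pi$ is not
nilpotent on $L/yL$. Since $yB$ contains a power of $\n B$, Lemma
\ref{pair} shows that $\pi$ is invertible. Thus $FL=Fw+Fxw$ is a cyclic
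module over $F\otimes_TB$, and $r_Q\le1$ for $Q\ne P$. Moreover
$r_P\le\dim L/yL=\dim_FFL\le2$. If $r_P=2$, then the cyclic module $FL$
is free, and all other ranks equal $1$.
\end{proof}

The second proof opens with Bass's method of splitting off a free
summand over a Gorenstein ring \cite[\S7]{B63}. After that it is linear
algebra with two flags in one vector space, in the spirit of
\cite{GR78}.

\begin{lem}\label{caseE}
In case (E), let $Q$ be the minimal prime other than $P$. Then
$|r_P-r_Q|\le1$.
\end{lem}

\begin{proof}
Let $z\in I$ have order $3$. Then $zB=kz+s^5\bar B$, and
$B/zB\cong k[\tau]/(\tau^3)$ with $\tau$ the class of $s^2$. So $L/L'$
is a direct sum of cyclic modules over this ring.

Suppose first that $s^4L\not\subseteq L'$. Then there is a surjection
$L\to B/zB$ that kills $L'$. The ring $B=k[[s^2,s^3]]$ is Gorenstein,
so $\Ext^1_B(L,B)=0$, and the surjection lifts to a surjection
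$\psi:L\to B$. Choose $w$ with $\psi(w)=1$. The idempotent
$v\mapsto\psi(v)w$ maps $L'$ into $zL\subseteq L'$. It therefore lies
in the local ring $\mcE$ and is the identity. So $L\cong B$, $r_Q=1$
and $r_P\le1$.

Now suppose that $s^4L\subseteq L'$, and put $\bar L=\bar BL$. Since
$\n B=s^2\bar B$, $s^3\bar B=zB+ks^4$ and $\bar B=k+s\bar B$, we have
$$s^2\bar L=\n L,\qquad s^3\bar L\subseteq L',\qquad L+s\bar L=\bar L.$$
Choose a $k$-complement $C_0$ of $L'\cap s\bar L$ in $L'$, and enlarge
it to a $k$-complement $H$ of $L\cap s\bar L$ in $L$. A basis of $H$ is
then a $\bar B$-basis of $\bar L$, so $\dim H=r_Q$. Put
\begin{gather*}
U_0=\{h\in H\mid sh\in L'+s^2\bar L\},\qquad U_1=\{h\in H\mid sh\in L\},\\
C_1=\{h\in H\mid s^2h\in L'\}.
\end{gather*}
Then $U_0\subseteq U_1$ and $C_0\subseteq C_1$. Any two flags have a
common adapted basis, so we may fix a basis of $H$ that contains a
basis of each of these four subspaces.

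Define $f\in\End_k(H)$ as follows. For a basis vector $u\in U_0$,
choose $f(u)$ with $su+s^2f(u)\in L'$. We may alter $f(u)$ by an
element of $C_1$, so we take it in the span of the basis vectors
outside $C_1$. On the remaining basis vectors let $f$ be zero. Then
\begin{equation}\label{normal}
\begin{split}
L&=H\oplus sU_1\oplus s^2\bar L,\\
L'&=C_0\oplus\{su+s^2f(u)\mid u\in U_0\}\oplus s^2C_1\oplus s^3\bar L.
\end{split}
\end{equation}
By Lemma \ref{pair}, $r_P=\dim H/C_0+\dim U_1/U_0$. Thus
\begin{equation}\label{difference}
r_P-r_Q=\dim U_1/U_0-\dim C_0.
\end{equation}

We claim that a map $g\in\End_k(H)$ preserving the four subspaces is
invertible or nilpotent, provided that some $g'\in\End_k(H)$ satisfies
\begin{equation}\label{lift}
g'(H)\subseteq U_1,\qquad g'(C_0)\subseteq U_0,\qquad
(fg-gf-g')(U_0)\subseteq C_1.
\end{equation}
Let $G$ be the $\bar B$-linear endomorphism of $\bar L$ that equals
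$g+sg'+s^2fg'$ on $H$. By (\ref{normal}) and the first two conditions,
$G$ preserves $L$ and maps $C_0$ into $L'$. It also preserves
$s^2C_1\oplus s^3\bar L$. Modulo this subspace, the third condition
gives, for $u\in U_0$,
$$G(su+s^2fu)\equiv sgu+s^2(g'u+gfu)\equiv sgu+s^2fgu\in L'.$$
So $G$ restricts to an element of $\mcE$. It induces $g$ on
$\bar L/s\bar L\cong H$, and the claim follows from Lemma \ref{pair}.

If $C_0=0$ and $U_0=U_1$, then $r_P=r_Q$. Otherwise choose a basis
vector $u$, lying in $C_0$ if $C_0\ne0$ and in $U_1\setminus U_0$ if
$C_0=0$. Put $h=f(u)$. There are two possibilities.

Suppose $h\in U_0$. Let $g$ be the coordinate projection onto $ku$, and
put $g'=fg-gf$. If $C_0=0$, then $fg=0$ and
$g'(H)\subseteq ku\subseteq U_1$. If $C_0\ne0$, then $gf=0$ because
$u\in C_1$, and $g'(H)\subseteq kh\subseteq U_0$. Either way
(\ref{lift}) holds. So $g$ is invertible, $\dim H=1$, and
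(\ref{difference}) has absolute value at most $1$.

Suppose $h\notin U_0$. Then $f(u)\ne0$, so $u\in U_0$, and hence
$u\in C_0$. Pick a basis vector occurring in $h$ that lies outside
$U_0$, and also outside $U_1$ if $h\notin U_1$. A multiple $\nu$ of its
coordinate function satisfies $\nu(h)=1$ and $\nu(U_0+C_1)=0$, and
$\nu(U_1)=0$ unless $h\in U_1$. Put
$$g(v)=\nu(fv)\,u+\nu(v)\,h,\qquad g'=0.$$
Then $g$ preserves $U_1$. It maps $U_0+C_1$ into
$ku\subseteq U_0\cap C_0$, so it preserves the other three subspaces.
For $v\in U_0$ we have $(fg-gf)(v)=-\nu(f^2v)\,u\in C_1$, so
(\ref{lift}) holds. Since $g(u)=u$, the map $g$ is invertible.
Therefore $\dim H\le2$ and $U_0=C_0=ku$, and (\ref{difference}) equals
$0$ or $-1$.
\end{proof}

\begin{thm}\label{ranks}
Let $Q\ne Q'$ be minimal primes of $S$, and put $\delta=r_Q-r_{Q'}$.
\begin{enumerate}
\item Every indecomposable MCM $S$-module $M$ has $|\delta(M)|\le1$.
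\item Up to isomorphism, the number of indecomposable MCM $S$-modules
with $\delta=1$ is exactly one if $e=2$, and at least two if $e=3$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is clear for $M\cong V$, so assume $M\not\cong V$. Cases (D)
and (E) are Lemmas \ref{caseD} and \ref{caseE}. In case (A), the
elementary divisor theorem gives a basis of $L$ whose coordinate
projections preserve $L'$. By Lemma \ref{pair}, $L\cong B$ and
$r_P(M)\le1$. This proves (1).

It also shows that if $e=2$, an indecomposable with $\delta=1$ has
ranks $1$ at $Q$ and $0$ at $Q'$. It is then free of rank one over the
DVR $S/Q$. This proves (2) for $e=2$.

Let $e=3$. If there is a third minimal prime $Q''$, take the cyclic
modules $S/Q$ and $S/(Q\cap Q'')$. Otherwise $B$ is a domain, and there
is a surjection $\sigma:\bar B\to\bar B/\n\bar B\cong V^2/\n V^2$. If
$Q\ne P$, take $B$ and $\bar B$; only the first is cyclic. If $Q=P$,
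take $V$ and
$$X=\{(v,b)\in V^2\oplus\bar B\mid v+\n V^2=\sigma(b)\},$$
which has ranks $2$ at $P$ and $1$ at $Q'$. If $X$ decomposed, some
nonzero summand would have rank $0$ at $Q'$, and so $V$ would be a
summand of $X$. But every map $V\to X$ lands in $X\cap V^2=\n V^2$, and
every map $X\to V$ factors through the projection onto $V^2$. Their
composite is therefore never the identity.
\end{proof}

\section{Non-complete Rings and the Krull-Schmidt Theorem}

We return to an arbitrary ring $R$ of FCMT as in the introduction; its
completion $S$ may now be a domain. An \emph{atom} of $\C(R)$ is the
class of an indecomposable module. The monoid is \emph{factorial} if
each element is uniquely a sum of atoms, up to order. It is
\emph{half-factorial} if the number of atoms in such a sum depends only
on the element. The passage from ranks to factorizations follows the
same lines as in \cite{B07,BL11,BG14}. It starts from a criterion of
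Levy and Odenthal \cite{LO96}, whose proof for MCM modules we include.

\begin{prop}\label{descent}
Completion identifies $\C(R)$ with the submonoid of $\C(S)$ consisting
of the classes $[M]$ such that $r_Q(M)=r_{Q'}(M)$ whenever $Q$ and $Q'$
are minimal primes with $Q\cap R=Q'\cap R$.
\end{prop}

\begin{proof}
By faithful flatness, contraction maps the minimal primes of $S$ onto
those of $R$. Also, an $R$-module $N$ is MCM exactly when $\hat N$ is,
and $r_Q(\hat N)$ is the rank of $N$ at $Q\cap R$. So completions
satisfy the rank condition.

Conversely, let $M$ satisfy it. There is a direct sum $N$ of modules
$R/\mathfrak p$, with $\mathfrak p$ minimal, such that $\hat N$ has the
same ranks as $M$. These two modules become isomorphic over the total
quotient ring of $S$, which is a product of fields. Clearing
denominators, we may assume that $\m^j\hat N\subseteq M\subseteq\hat N$
for some $j$. Since $\hat N/\m^j\hat N=N/\m^jN$, the module $M$ is the
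completion of $M\cap N$.

Finally, $\Hom_S(\hat N_1,\hat N_2)$ is the completion of
$\Hom_R(N_1,N_2)$. So an isomorphism $\hat N_1\to\hat N_2$ is congruent
modulo $\m$ to the completion of a map $N_1\to N_2$. That map is an
isomorphism by Nakayama's lemma and faithful flatness.
\end{proof}

We can now prove Baeth's theorem.

\begin{thm}\label{main}
Suppose that $R$ is a reduced one-dimensional local ring of finite
Cohen-Macaulay type containing a field of characteristic different
from $2$. Put $m=\#\Spec(\hat R)-\#\Spec(R)$, so that $m\in\{0,1,2\}$.
\begin{enumerate}
\item For $m=0$, the monoid $\C(R)$ is factorial; that is, torsion-free
$R$-modules have the Krull-Schmidt property.
\item For $m=1$, the monoid $\C(R)$ is half-factorial. It is factorial
if and only if $\hat R$ has type $(A_{2n+1})$ for some $n\ge0$.
\item For $m=2$, the monoid $\C(R)$ is not half-factorial.
\end{enumerate}
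\end{thm}

\begin{proof}
By Theorem \ref{DR}, $S$ has at most three minimal primes, so $m\le2$.
We regard $\C(R)$ as a submonoid of the free monoid $\C(S)$. If $m=0$,
the condition in Proposition \ref{descent} is empty, and $\C(R)=\C(S)$.

Let $m=1$. Exactly one pair $Q\neq Q'$ of minimal primes has a common
contraction, and $\C(R)$ is defined by the equation $\delta=0$, where
$\delta=r_Q-r_{Q'}$. By Theorem \ref{ranks}(1), the atoms of $\C(R)$
are the indecomposable $S$-modules with $\delta=0$ and the sums
$X\oplus Y$ of two indecomposables with $\delta(X)=1$ and
$\delta(Y)=-1$. Each atom has exactly one indecomposable $S$-summand
with $\delta\ge0$. So the length of any factorization of $M$ is the
number of such summands of $M$, counted with multiplicity, and $\C(R)$
is half-factorial.

Now apply Theorem \ref{ranks}(2) to $\delta$ and to $-\delta$. If $S$
has type $(A_{2n+1})$, then $e=2$ and there is only one atom
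$X\oplus Y$. Distinct atoms then have no summand in common, so $\C(R)$
is factorial. Otherwise $e=3$ by Proposition \ref{rings}. There are
then indecomposables $X\not\cong X'$ with $\delta=1$ and
$Y\not\cong Y'$ with $\delta=-1$, and
$$[X\oplus Y]+[X'\oplus Y']=[X\oplus Y']+[X'\oplus Y]$$
gives two different factorizations of one element.

Let $m=2$. Then $R$ is a domain, $S$ has three minimal primes
$P_1,P_2,P_3$, and $\C(R)$ consists of the modules of constant rank.
Put $X_i=S/P_i$ and $Y_i=S/\bigcap_{j\ne i}P_j$. These modules are
cyclic, hence indecomposable. Each of the five bracketed modules in
\begin{equation}\label{twothree}
[X_1\oplus X_2\oplus X_3]+[Y_1\oplus Y_2\oplus Y_3]
=[X_1\oplus Y_1]+[X_2\oplus Y_2]+[X_3\oplus Y_3]
\end{equation}
has constant rank, and none has a nonzero proper summand of constant
rank. So a sum of two atoms equals a sum of three.
\end{proof}

The same inequality recovers the value found in \cite{B07} for the
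\emph{elasticity} of $\C(R)$, the supremum of the ratios of the lengths
of two factorizations of a nonzero element.

\begin{cor}
If $m=2$, then $\C(R)$ has elasticity $3/2$.
\end{cor}

\begin{proof}
Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the classes of the unit
vectors in $\bbz^3/\bbz(1,1,1)$. By Theorem \ref{ranks}(1), the rank
vector of an indecomposable MCM $S$-module has class $0$ or
$\pm\epsilon_i$. Since $\sum n_i\epsilon_i=0$ only when $n_1=n_2=n_3$,
the indecomposable summands of an atom have classes $\{0\}$,
$\{\epsilon_i,-\epsilon_i\}$ or
$\pm\{\epsilon_1,\epsilon_2,\epsilon_3\}$. So if an element has $a$
indecomposable summands of class $0$ and $b$ others, the lengths of its
factorizations lie between $a+b/3$ and $a+b/2$. The elasticity is
therefore at most $3/2$, and (\ref{twothree}) attains this value.
\end{proof}

\end{document}
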